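# Computable abelian groups, Boolean algebras and linear orders of every high Scott complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A computable structure of noncomputable Scott rank has one of five Scott complexities. We realize all five by computable torsion-free abelian groups, Boolean algebras, linear orders, graphs and fields. Each example is strongly computably approximable by structures of computable rank. In particular, there is a computable abelian group of Scott rank $\omega_1^{CK}$. We also give computable embeddings of graphs into torsion-free abelian groups and into Boolean algebras that preserve Scott complexity exactly, from levels $\omega$ and $\omega^2$ respectively.

## 1. Introduction

Write $\kappa=\omega_1^{CK}$, and let $SR$ be Scott rank as defined in [CGK]. A structure $A$ is *strongly computably approximable* if for every $\Sigma^1_1$ set $S$ there is a uniformly computable sequence $(C_n)$ with $C_n\cong A\iff n\in S$. The $C_n$ with $n\notin S$ are the approximating structures.

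Building on the tree of [CKM], Calvert, Goncharov and Knight [CGK] constructed computable graphs, linear orders and fields of Scott rank $\kappa$. Their examples are strongly computably approximable by structures of computable rank. They also showed that no computable abelian $p$-group has rank $\kappa$.

### Previous results

Fokina, Knight, Melnikov, Quinn and Safranski [FKMQS] constructed a computable Boolean algebra of rank $\kappa$. Harrison-Trainor, Igusa and Knight [HIK] constructed a computable structure of rank $\kappa$ whose computable infinitary theory is not $\aleph_0$-categorical.

Alvir, Greenberg, Harrison-Trainor and Turetsky [AGHT] introduced *Scott complexity*, the least class among $\Sigma_\alpha$, $\Pi_\alpha$, $d\text{-}\Sigma_\alpha$ containing a Scott sentence for the structure. They proved that the complexities of computable structures of noncomputable rank are exactly

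$$\Pi_\kappa,\qquad \Pi_{\kappa+1},\qquad \Sigma_{\kappa+1},\qquad d\text{-}\Sigma_{\kappa+1},\qquad \Pi_{\kappa+2}.\tag{1}$$

The first two correspond to rank $\kappa$ and the others to rank $\kappa+1$.

Without the requirement of computability, linear orders realize every possible complexity except $\Sigma_3$ [GR, GHH]. Torsion-free abelian groups are faithfully Borel complete [PS]; see also [LU, CH]. So are Boolean algebras [GHM], by a modification of Ketonen's construction [K]. As stated, these theorems do not give computable structures at level $\kappa$.

### New results

**Theorem A.** *Let $\mathbb K$ be the class of torsion-free abelian groups, Boolean algebras, linear orders, graphs, or fields of any fixed characteristic. Each class in (1) is the Scott complexity of a computable member of $\mathbb K$ that is strongly computably approximable by members of $\mathbb K$ of computable Scott rank.*

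**Theorem B.** *There are Turing computable embeddings $A\mapsto G(A)$ and $A\mapsto B(A)$ of countably infinite graphs into torsion-free abelian groups and into Boolean algebras such that, for $\Gamma\in\{\Sigma,\Pi,d\text{-}\Sigma\}$:*

1. *for $\alpha\ge\omega$, $A$ has a $\Gamma_\alpha$ Scott sentence iff $G(A)$ does;*
2. *for $\alpha\ge\omega^2$, $A$ has a $\Gamma_\alpha$ Scott sentence iff $B(A)$ does.*

*Moreover, $2C\subseteq G(A)\subseteq C$ for a completely decomposable group $C$.*

To my knowledge, the following parts of Theorem A are new.

- For abelian groups, the first four complexities, including the existence of any computable example of rank $\kappa$.
- For Boolean algebras, three of the five complexities. The algebra of [FKMQS] and the Harrison algebra account for the other two.
- For linear orders, $\Sigma_{\kappa+1}$ and $d\text{-}\Sigma_{\kappa+1}$.
- In every class, the approximability statement for the three middle complexities.

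Section 4 also gives a short effective proof of the faithful Borel completeness of Boolean algebras that does not use Ketonen's theorem.

## 2. Preliminaries

Structures are presented on $\omega$, and $\operatorname{Iso}(A)$ is the set of copies of $A$. Formulas are in $L_{\omega_1\omega}$, and their *rank* is their level in the $\Sigma_\alpha/\Pi_\alpha$ hierarchy. Thus a $\Pi_\kappa$ sentence is a countable conjunction of sentences of rank below $\kappa$.

We use the following standard facts [AGHT, CGK, H, M].

**(F1)** $A$ has a $\Sigma_\alpha$, $\Pi_\alpha$ or $d\text{-}\Sigma_\alpha$ Scott sentence iff $\operatorname{Iso}(A)$ lies in the corresponding Borel class.

**(F2)** For computable $A$, the following are equivalent: $SR(A)<\kappa$; $A$ has a Scott sentence of rank below $\kappa$; $A$ has a computable infinitary Scott sentence.

**(F3)** For computable $A$, the following are equivalent: $SR(A)\le\kappa$; every automorphism orbit of tuples is hyperarithmetic; $A$ has a $\Pi_{\kappa+1}$ Scott sentence.

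**(F4)** The computable structure of [HIK] has complexity $\Pi_{\kappa+1}$. The Harrison order has complexity $\Pi_{\kappa+2}$ and is strongly computably approximable by computable well-orders, which have computable rank.

Call a set *simple* if it has Borel rank below $\omega^2$. Call a map *simple* if it is $\mathbf\Sigma^0_\delta$-measurable for some $\delta<\omega^2$.

Let $\mathbb K$ be a simple isomorphism-invariant class. A Turing operator $\Phi$ on $\mathbb K$ is a *tight embedding* if there are a simple invariant class $\mathbb K'$ and a simple map $\Psi:\mathbb K'\to\mathbb K$ such that:

- **(T1)** $\Phi(A)\in\mathbb K'$ and $\Psi(\Phi(A))\cong A$ for all $A\in\mathbb K$;
- **(T2)** for $B,B'\in\mathbb K'$, we have $B\cong B'$ iff $\Psi(B)\cong\Psi(B')$.

It is *arithmetically tight* if $\mathbb K$, $\mathbb K'$ and $\Psi$ are arithmetic.

**Lemma 1.** *Let $\Phi$ be tight and $\alpha\ge\omega^2$, or arithmetically tight and $\alpha\geq\omega$. Then $A$ has a $\Gamma_\alpha$ Scott sentence iff $\Phi(A)$ does.*

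*Proof.* By (T1) and (T2),
$$\operatorname{Iso}(A)=\mathbb K\cap\Phi^{-1}(\operatorname{Iso}(\Phi A)),\qquad \operatorname{Iso}(\Phi A)=\mathbb K'\cap\Psi^{-1}(\operatorname{Iso}(A)).$$
The map $\Phi$ is continuous. For infinite $\alpha$, a $\mathbf\Sigma^0_{1+\delta}$-measurable map pulls $\mathbf\Sigma^0_\alpha$ sets back to $\mathbf\Sigma^0_{\delta+\alpha}$ sets. Here $\delta+\alpha=\alpha$, so (F1) applies. ∎

We always specify $\mathbb K'$ by axioms and $\Psi$ by an interpretation, presented on $\omega$ by listing least representatives. The forward implication of (T2) is then automatic.

## 3. Torsion-free abelian groups

A *tagged space* is a countably infinite $\mathbb F_2$-vector space with a sequence of named subspaces. The next lemma adapts a Fraïssé construction of Laskowski and Ulrich [LU].

**Lemma 2.** *Graphs have an arithmetically tight embedding into tagged spaces.*

*Proof.* Given a graph $A$, let $U$ be the $\mathbb F_2$-space with basis $A$. Let $U^{\rm ev}$ be the subspace of vectors of even weight, and put
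$$Y=A\cup\{a+b: ab\text{ is an edge}\}.$$

A *cover* of $(U,Y)$ is an $\mathbb F_2$-space $E$ with subspaces $E_n$ ($n\in\omega$) and a linear map $\pi:E\to U$, not necessarily onto, such that:

- each nonzero vector lies in only finitely many $E_n$;
- each *untagged* vector, meaning one in no $E_n$, is mapped into $Y$.

Embeddings of covers are linear injections that commute with $\pi$ and preserve membership and nonmembership in each $E_n$. Subspaces of covers are covers.

Finite covers amalgamate. Given $E'$ and $E''$ over $E^0$, let $E$ be their vector space pushout, with the induced $\pi$ and with $E_n=E'_n+E''_n$. Suppose $x'+x''\in E'$, where $x'\in E_n'$ and $x''\in E''_n$. Then $x''\in E^0\cap E''_n\subseteq E'_n$. Hence $E_n\cap E'=E_n'$, and likewise for $E''$. Now give each $v\in E\setminus(E'\cup E'')$ its own index $n$ with $E_n=0$, and redefine $E_n=\{0,v\}$. The result is a cover extending $E'$ and $E''$.

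Call a countable cover $V$ *generic* if, for all finite covers $E\subseteq E'$, every embedding $E\to V$ extends to $E'$. Any two generic covers are isomorphic, by back-and-forth. Repeated amalgamation builds one computably in $A$, since finite covers are finite objects recognizable from $A$ and a vector's tags are settled when it appears. Considering one-dimensional covers shows that in a generic cover $\pi$ is onto and maps the untagged vectors onto $Y$. Put
$$\Phi(A)=(V;\ \ker\pi,\ \pi^{-1}(U^{\rm ev}),\ V_0,V_1,\dots).$$

For an arbitrary tagged space $(V;K,H,V_0,V_1,\dots)$, require $K\subseteq H$. Let $Y'\subseteq V/K$ be the image of $V\setminus\bigcup_nV_n$, and let $A'=Y'\setminus(H/K)$. Require further that:

- $A'$ is an infinite basis of $V/K$, with even-weight subspace $H/K$;
- every member of $Y'\setminus A'$ has weight two;
- $V\to V/K$ is a generic cover of $(V/K,Y')$.

These axioms are arithmetic. Let $\Psi$ give the graph on $A'$ whose edges are the members of $Y'\setminus A'$. Then (T1) holds by construction, and (T2) follows from uniqueness of generic covers. ∎

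**Lemma 3.** *Let $R=\mathbb Z[1/p]$ with $p$ an odd prime, and let $F,F'$ be free $R$-modules of rank $\aleph_0$. Every isomorphism $g:F/2F\to F'/2F'$ lifts to an isomorphism $F\to F'$.*

*Proof.* We go back and forth with isomorphisms $h:N\to N'$ between finitely generated direct summands that agree with $g$ modulo $2$.

Any element outside $N$ lies in a direct summand $N\oplus Rx$. Write $F'=N'\oplus N''$ with $N''$ free, and $g(\bar x)=\bar u+\bar w$ with $u\in N'$ and $w\in N''$. Since $\bar x\notin\bar N$, we have $\bar w\ne0$. We may therefore take $w$ to be a nonempty sum of distinct basis vectors of $N''$. Then $x\mapsto u+w$ extends $h$, and the new image $N'\oplus Rw$ is a direct summand. The other direction is symmetric. ∎

**Lemma 4.** *Tagged spaces have an arithmetically tight embedding into torsion-free abelian groups.*

*Proof.* Prefix the sequence of subspaces with two copies of $V$, so that $V_0=V_1=V$. Let $p_0,p_1,\dots$ be the odd primes. Let $C_n$ be the free $\mathbb Z[1/p_n]$-module with basis $V_n\times\omega$, and let $C=\bigoplus_nC_n$. Define $\sigma:C\to V$ on the basis vectors of each summand by $(v,i)\mapsto v$, and put $G=\ker\sigma$. This group is uniformly computable from the tagged space, and $2C\subseteq G\subseteq C$.

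For an arbitrary torsion-free $G$, let $L_n$ be the $\mathbb Q$-span of $\bigcap_kp_n^kG$ in the divisible hull $\mathbb QG$. Our axioms are as follows.

1. $\mathbb QG=\bigoplus_nL_n$. Write $C_n$ for the projection of $G$ to $L_n$, and $C=\bigoplus_n C_n$.
2. $2C\subseteq G$, the quotient $C/G$ is infinite, and $C=C_0+G=C_1+G$.
3. Each $C_n$ is a free $\mathbb Z[1/p_n]$-module, and $(C_n\cap G)/2C_n$ is infinite.

These are arithmetic. For freeness, use Pontryagin's criterion: a countable torsion-free module over a PID is free iff the pure closure of every finite set is finitely generated. Let $\Psi(G)$ be $V=C/G$ with the subspaces $V_n=(C_n+G)/G$, dropping the first two.

In the constructed group, $2C_n\subseteq\bigcap_kp_n^kG\subseteq C_n$, so $L_n=\mathbb QC_n$. The projection of $G$ to $L_n$ is all of $C_n$, since any value of $\sigma$ can be cancelled using either $C_0$ or $C_1$. The basis vectors $(0,i)$ show that $(C_n\cap G)/2C_n$ is infinite. This gives (T1).

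For (T2), let $G,G'$ satisfy the axioms and let $f:\Psi(G)\to\Psi(G')$ be an isomorphism. The surjections $C_n/2C_n\to V_n$ and $C'_n/2C'_n\to V'_n$ have kernels of dimension $\aleph_0$. Hence $f|V_n$ lifts to an isomorphism $C_n/2C_n\to C_n'/2C_n'$. By Lemma 3 it lifts further to an isomorphism $C_n\to C'_n$. The direct sum of these maps lifts $f$, and so carries $G$ onto $G'$. ∎

Lemmas 1, 2 and 4 prove the group part of Theorem B.

## 4. Boolean algebras

A graph is the limit of a chain of embeddings of finite graphs. We represent each embedding by a measured Boolean algebra, so that composition becomes disjoint sum, and then sum along the chain.

Infinite sums of this kind are central to [GHM] and to the work of Montalbán and Simon described there. Monoid-valued measures and counting modulo finite error go back to Ketonen and Dobbertin [K, D, P]. Freely adjoining refinements is a method used by Wehrung [W].

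### 4.1. A monoid

A *fresh number* is a positive rational multiple of the square root of a prime not used before. Fresh numbers can be chosen arbitrarily small, and together with $1$ they are linearly independent over $\mathbb Q$.

Finite graphs have universes $\{0,\dots,n-1\}$, with $n\ge0$. An *arrow* $f:F\to F'$ is an induced-subgraph embedding with $|F|<|F'|$. Put $w(\emptyset)=0$. For $F\ne\emptyset$, put $w(F)=|F|+\epsilon_F$ with $\epsilon_F<1$ fresh, leaving infinitely many primes unused.

A *weight* on a commutative monoid is a homomorphism $\nu$ to $\mathbb R$ that is positive on nonzero elements.

**Lemma 5.** *There is a commutative monoid $M$ with a weight $\nu$ and with elements $[f]$, one for each arrow, satisfying $[g\circ f]=[f]+[g]$ and the following.*

- **(M1)** *If $w(F')>w(F)$, then $f\mapsto[f]$ is a bijection from the arrows $F\to F'$ to the elements of weight $w(F')-w(F)$.*
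- **(M2)** *If $a_1+a_2=b_1+b_2$, there are $z_{ij}$ with $a_i=z_{i1}+z_{i2}$ and $b_j=z_{1j}+z_{2j}$.*
- **(M3)** *Each $m\ne0$ is a sum $x_m+y_m$ of two nonzero elements, each of which is the only element of its weight.*

*The monoid has a c.e. presentation. The weight is computable on words, with values in the free abelian group $\Lambda$ generated by $1$ and the fresh numbers used.*

*Proof.* Let $M_0$ have generators $[f]$ and relations $[g\circ f]=[f]+[g]$. For $f:F\to F'$ put $\nu[f]=w(F')-w(F)$.

View a word of weight $w(F')-w(F)>0$ as a finite directed multigraph whose vertices are finite graphs. By linear independence, $F$ has one more outgoing than incoming arrow, $F'$ has one fewer, and every other vertex is balanced. (The count at $\emptyset$ follows from the others.) There are no directed cycles, so the word is a path from $F$ to $F'$. It equals its composite in $M_0$, and applying a relation to a path does not change the composite. This proves (M1) for $M_0$.

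*Extension step.* Suppose $M_s$ is given, and let $\Lambda_s$ be generated by $1$ and the fresh numbers used so far. Let $i,j$ both range over $\{1\}$, or both over $\{1,2\}$. Take nonzero $c_{ij}\in M_s$, with $c_{11}+c_{22}=c_{12}+c_{21}$ in the second case. In either case,
$$c_{ij}+c_{i'j'}=c_{ij'}+c_{i'j}.\tag{2}$$
Form $M_{s+1}$ by adjoining generators $x_i,y_j$ and relations $x_i+y_j=c_{ij}$. Choose $i_0$ minimizing $\nu(c_{i_01})$, and a fresh $t<\min_j\nu(c_{i_0j})$. Put
$$\nu(x_i)=\nu(c_{i1})-\nu(c_{i_01})+t,\qquad \nu(y_j)=\nu(c_{i_0j})-t.$$
These numbers are positive, and they respect the relations by (2).

The *degree* of a word is its number of $x$'s minus its number of $y$'s. This is the coefficient of $t$ in its weight. In a word of degree zero, pair the $x$'s with the $y$'s and replace each $x_i+y_j$ by $c_{ij}$. Any two pairings differ by transpositions, so by (2) the resulting element of $M_s$ is independent of the pairing. It is therefore unchanged when a defining relation is applied to the word. Hence $M_s\to M_{s+1}$ is injective, and its image is the set of elements of degree zero.

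*Iteration.* Dovetail these steps so that every instance is eventually treated, and let $M=\bigcup_sM_s$. This is effective, because equality of words is c.e. and a word represents zero only when it is empty. By the previous paragraph,
$$\nu(m)\in\Lambda_s\ \Longrightarrow\ m\in M_s.\tag{3}$$
In particular, (M1) persists.

Property (M2) is trivial if one of the four elements is zero. Otherwise it is supplied by the step with $(c_{11},c_{22},c_{12},c_{21})=(a_1,a_2,b_1,b_2)$.

For (M3), consider the step $M_s\subseteq M_{s+1}$ that adjoins only $x+y=m$. By (3), an element of weight $\nu(x)$ lies in $M_{s+1}$. It has degree one, so it equals $x+z$ for some $z$. Then $\nu(z)=0$, so $z=0$. The same argument applies to $y$. ∎

### 4.2. Coding graphs by measures

Let $D$ be a countable Boolean ring. A *full measure* on $D$ is a map $\mu:D\to M$ such that:

- $\mu$ is additive on disjoint elements and vanishes exactly at $0$;
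- whenever $\mu(d)=m_1+m_2$, there is a partition $d=d_1\sqcup d_2$ with $\mu(d_i)=m_i$.

By back-and-forth on finite partitions, elements of equal measure in two such rings have isomorphic measured algebras below them. Write $\lambda=\nu\circ\mu$. By (M3), $\lambda$ determines $\mu$: for $m\neq0$,
$$\mu(d)=m\iff d=d_1\sqcup d_2\text{ for some }d_1,d_2\text{ with }\lambda(d_1)=\nu(x_m),\ \lambda(d_2)=\nu(y_m).\tag{4}$$

Call $d$ *good* if $\lambda(d)=w(F_d)$ for some, necessarily unique, finite graph $F_d$. Call $(D,\mu)$ a *code* if $D$ has no greatest element and every element lies below a good one.

For good $d<d'$, (M1) gives a unique arrow $f_{dd'}:F_d\to F_{d'}$ with $\mu(d'-d)=[f_{dd'}]$. Additivity and uniqueness give $f_{d'd''}\circ f_{dd'}=f_{dd''}$. In a code these arrows form a directed system. Its limit $A(D)$ is a countably infinite graph.

**Lemma 6.** *Codes with isomorphic graphs are isomorphic. From a graph $A$ one can uniformly compute a code $D$, together with $\lambda$, such that $A(D)\cong A$.*

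*Proof.* Identify $A(D)$ with $A(D')$. Choose increasing cofinal sequences of nonzero good elements $d_n\in D$ and $e_n\in D'$ whose graphs, viewed inside the common limit, satisfy
$$F_{d_0}\subsetneq F_{e_0}\subsetneq F_{d_1}\subsetneq F_{e_1}\subsetneq\cdots.$$
The inclusions give arrows $o:\emptyset\to F_{d_0}$, $g_n:F_{d_n}\to F_{e_n}$ and $h_n:F_{e_n}\to F_{d_{n+1}}$. We have
$$\mu(d_0)=[o],\qquad \mu(d_{n+1}-d_n)=[g_n]+[h_n],$$
$$\mu'(e_0)=[o]+[g_0],\qquad \mu'(e_{n+1}-e_n)=[h_n]+[g_{n+1}].$$
By fullness, each ring is the direct sum of a sequence of algebras with measures $[o],[g_0],[h_0],[g_1],[h_1],\dots$. Corresponding summands are isomorphic, so the codes are isomorphic.

For existence, let $f_n:A|n\to A|(n+1)$ be the inclusion. Build finite rings $0=D_0\subseteq D_1\subseteq\cdots$ whose atoms have nonzero values in $M$, by interleaving two kinds of step.

- Add a new disjoint atom of value $[f_n]$, for the next $n$.
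- When an equation $\mu(d)=m_1+m_2$ is enumerated, search for a common refinement of this sum and the sum over the current atoms below $d$. One exists by iterating (M2). Split the atoms accordingly, omitting zero parts.

The union has a full measure. The joins of the first $n$ added atoms are good and cofinal, and their directed system is $(f_n)$. ∎

### 4.3. Removing the measure

In a countable Boolean algebra $B$, let $\mathrm{Fr}_k$ be the ideal of elements whose Stone space has empty $k$th Cantor–Bendixson derivative. Let $J_k$ be the ideal generated by $\mathrm{Fr}_k$ and the atomless elements, and let $J=\bigcup_kJ_k$.

For $k\ge1$, glue the last point of $\omega^k+1$ to a point of a Cantor set, and let $Q_k$ be the clopen algebra of the resulting space. These algebras are uniformly computable. A *$k$-piece* of $B$ is an element $q$ with $B|q\cong Q_k$. The classification of countable compact spaces gives the following.

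- The $Q_k$ are pairwise nonisomorphic, and no piece lies in $J$.
- When a $k$-piece is split in two, the part containing the glued point is a $k$-piece, and the other part lies in $J$.
- Each element of $J$ has a copy below every $l$-piece, for all sufficiently large $l$.

For each $k$, being a $k$-piece is arithmetic. Indeed, $q$ is a $k$-piece iff it is an atom modulo $J_k$, is not in $J_{k+1}$, and bounds infinitely many disjoint members of $\mathrm{Fr}_k\setminus\mathrm{Fr}_{k-1}$. To see sufficiency, note that the first condition makes the space of $q$, minus one point, the sum of a perfect space and a scattered space with all ranks below $k$. The second makes the perfect part noncompact. The third makes the one-point compactification of the scattered part homeomorphic to $\omega^k+1$.

Let $n_k(b)\le\infty$ be the supremum of the sizes of finite disjoint families of $k$-pieces below $b$. By the facts above, $n_k$ is additive, vanishes on $J$, and equals $\delta_{kl}$ on an $l$-piece. Let $I$ be the ideal generated by $J$ and the pieces. Its members are the disjoint joins of finitely many pieces and an element of $J$.

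Let $\phi_k:\Lambda\to\mathbb Z$ be the homomorphism sending each free generator $e$ to $\lfloor ke\rfloor$. For each fixed $r\in\Lambda$ we have $\phi_k(r)=kr+O(1)$.

**Lemma 7.** *Graphs have a tight embedding into Boolean algebras.*

*Proof.* Let $\mathbb K'$ consist of the algebras $B$ satisfying the following axioms.

1. $n_k(1)=\infty$ for all $k$, and $E=\{b: n_k(b)<\infty\text{ for all }k\}$ is a maximal ideal.
2. For each $b\in E$ there is $\lambda(b)\in\Lambda$ with $n_k(b)=\phi_k(\lambda(b))$ for all large $k$.
3. $D=E/I$ is a code, under a full measure $\mu$ with $\nu\circ\mu=\lambda$.

In axiom 2 we have $\lambda(b)=\lim_k n_k(b)/k$, so $\lambda$ is unique, additive and zero on $I$. In axiom 3 the only candidate for $\mu$ is the one defined by (4). Put $\Psi(B)=A(D)$.

The axioms and $\Psi$ are arithmetic in the two relations "$b\in J_k$" and "$b$ is a $k$-piece". Each instance of these relations has finite Borel rank. Hence $\mathbb K'$ and $\Psi$ have rank below $\omega\cdot2$, and are simple.

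*Proof of (T2).* Suppose $\Psi(B)\cong\Psi(B')$. Lemma 6 gives a $\lambda$-preserving isomorphism $D\to D'$. Since these are maximal ideals, it extends to an isomorphism $h:B/I\to B'/I'$. Write $b\sim b'$ if either

- $b\in I$, $b'\in I'$ and $B|b\cong B'|b'$; or
- $b\notin I$, $h(b/I)=b'/I'$ and $n_k(b)=n_k(b')$ for all $k$.

Then $1\sim1$, and $0$ is related only to $0$. By back-and-forth (Vaught's criterion) and symmetry, it suffices to show that if $b\sim b'$, every partition $b=b_1\sqcup b_2$ can be matched by a partition of $b'$. This is clear if $b\in I$. So assume $b\notin I$. Then $n_l(b')>0$ for all large $l$.

Suppose one part, say $b_1$, lies in $I$. Write it as a disjoint join of pieces and some $j\in J$. Using additivity of the counts, choose disjoint pieces of the same types below $b'$, together with one further $l$-piece for a large $l$. Take a copy of $j$ inside that last piece. This yields $b_1'\le b'$ with $B'|b_1'\cong B|b_1$. Then $b_1\sim b_1'$ and $b_2\sim b'-b_1'$.

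Suppose neither part lies in $I$. By maximality of $E$, we may assume $b_1\in E$. Choose $b_1'\le b'$ in the class $h(b_1/I)$. The counts $n_k(b_1)$ and $n_k(b_1')$ are finite, and by axiom 2 they agree for all large $k$. Since $n_k(b_1)\le n_k(b')$, we can make them agree for all $k$ by moving finitely many pieces between $b_1'$ and $b'-b'_1$. Again $b_1\sim b_1'$ and $b_2\sim b'-b_1'$.

*Construction and proof of (T1).* Given $A$, take $D=\bigcup_sD_s$ from Lemma 6, and let $\hat D$ be the Boolean algebra obtained by adjoining a unit. Let $s(k)$ be the largest $s\le k$ such that $\phi_k(\lambda(d))\ge0$ for all $d\in D_s$. Then $s(k)\to\infty$.

For each $k\geq 1$, form an indexed family $(x_p)_{p\in P_k}$ of ultrafilters of $\hat D$, with repetitions, as follows. For each atom $d$ of $D_{s(k)}$, compute an ultrafilter containing $d$ and list it $\phi_k(\lambda(d))$ times. Also list the ultrafilter $\hat D\setminus D$ infinitely often.

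For $d\in\hat D$, let $\chi_d\in\prod_k\prod_{p\in P_k}Q_k$ have $p$th coordinate $1$ if $d\in x_p$, and $0$ otherwise. Let $B(A)$ consist of the sequences that differ from some $\chi_d$ in only finitely many coordinates. For $d\ne0$, the support of $\chi_d$ is infinite. So each element is uniquely described by $d$ and a finite list of exceptions, and $B(A)$ is uniformly computable from $A$.

Finitely supported elements lie in $I$. Every other element bounds infinitely many disjoint pieces, and so is not in $I$. Thus $B(A)/I\cong\hat D$, and all pieces are finitely supported. It follows that
$$n_k(\chi_d)=|\{p\in P_k:d\in x_p\}|.$$
This is infinite for $d\notin D$. For $d\in D$ it is finite, and it equals $\phi_k(\lambda(d))$ whenever $d\in D_{s(k)}$. Hence the axioms hold and $\Psi(B(A))\cong A$. ∎

Lemmas 1 and 7 complete the proof of Theorem B.

## 5. Linear orders, graphs and fields

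Trees are rooted, have all nodes at finite levels, and carry a label from $\omega$ at each node. Unspecified labels are $0$. An *ordered tree* also has a linear order on the children of each node.

**Lemma 8.** *There are tight embeddings of ordered trees into linear orders, of linear orders into graphs, and of graphs into fields of any fixed characteristic.*

*Proof. Ordered trees to linear orders.* Give each node an opening and a closing bracket. Arrange the brackets so that those of a node enclose the subtrees of its children, in their given order. Colour each bracket by a number coding its level, label and side. The infinite coloured orders that arise are characterized by three arithmetic conditions:

- the brackets of each level split into pairs, consecutive within that level, each consisting of an opening bracket followed by a closing bracket with the same label;
- there is exactly one pair of level $0$;
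- each pair of level $k+1$ lies inside a pair of level $k$.

The tree is recovered from the nesting of the pairs.

Now replace each point of colour $k$ by $\eta+(k+2)+\eta$. Call a point *marked* if it has an immediate successor or predecessor. Call the maximal convex sets of marked points *runs*, and those of unmarked points *gaps*. The orders obtained from coloured orders are exactly those in which every run is finite and has a gap immediately on each side, and every gap has type $\eta$ and adjoins a run. This uses $\eta+\eta\cong\eta$. These conditions are arithmetic, and the runs recover the coloured order.

*Linear orders to graphs.* Attach two leaves to each element. For each $a<b$, add a path $a,u,v,b$ with $u,v$ new, and attach one leaf to $u$. The original elements are the vertices adjacent to exactly two leaves, and the paths recover the order. It is arithmetic to say that a graph consists of exactly these parts over an infinite linear order.

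*Graphs to fields.* We use the embedding of [CGK, §2.3], a variant of that in [FS]. Let $r=3$ in characteristic $2$, and $r=2$ otherwise. Take independent transcendentals $b_i$, one for each vertex. The field is generated by the algebraic closures of the individual $b_i$ and the $r$th roots of $c_i+c_j$, where $i,j$ are adjacent and $c_i,c_j$ are interalgebraic with $b_i,b_j$ respectively.

Call a transcendental *full* if its algebraic closure lies in the field. We quote two facts from [CGK]: every full element is interalgebraic with some $b_i$, and $b_i+b_j$ has no $r$th root when $i,j$ are distinct and nonadjacent.

In any field, define a graph on the interalgebraicity classes of full elements by joining two classes when all the sums $c+c'$ from them are $r$th powers. Require that there are infinitely many classes, that representatives of the classes are algebraically independent, and that the field is generated by the full elements and the roots belonging to edges. These axioms are arithmetic. The quoted facts give (T1). A field satisfying the axioms is exactly the field constructed from its graph, with representatives as the $b_i$. This gives (T2). ∎

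## 6. The examples

We construct ordered trees with the first four complexities in (1).

The *tree rank* of a node $u$ is $\operatorname{rk}(u)=\sup\{\operatorname{rk}(v)+1: v\text{ a child of }u\}$, or $\infty$ if $u$ lies on an infinite path. The tree rank of a tree is that of its root. We use the conventions $\infty<\infty$ and $\min\emptyset=\infty$.

A *bisimulation* is a label-preserving relation between nodes such that, for any two related nodes, each child of either is related to some child of the other. Bisimilar nodes have the same tree rank. Trees are bisimilar if their roots are.

The product $P\otimes P'$ consists of pairs of nodes on the same level, with labels added. It respects bisimilarity, and $\operatorname{rk}(u,u')=\min(\operatorname{rk}u,\operatorname{rk}u')$.

Fix uniformly computable disjoint dense sets $\mathbb Q_u\subseteq\mathbb Q$ for $u\in\omega$. For a tree $P$, let $\widehat P$ be the ordered tree of sequences $((u_1,q_1),\dots,(u_k,q_k))$, where $u_1,\dots,u_k$ is a path starting at a child of the root and $q_j\in\mathbb Q_{u_j}$. Labels come from $P$, and siblings are ordered by their last rational.

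A *shuffle* of a set of colours is a countable dense order without endpoints in which exactly those colours occur, each densely. The shuffle of the empty set is empty. Finite partial isomorphisms between shuffles of the same colours extend to isomorphisms. Applying this level by level gives:

**(S1)** $\widehat P\cong\widehat{P'}$ iff $P$ and $P'$ are bisimilar. An isomorphism between finite ordered subtrees of $\widehat P$, closed under parents, extends to an automorphism iff it preserves bisimilarity classes.

We also have:

**(S2)** If $P$ has tree rank at most an ordinal $\beta$, then $\widehat P$ has a Scott sentence of rank below $\omega\cdot(\beta+1)$.

This follows by induction on $\beta$. The sentence gives the label of the root and says that its children form a shuffle of the appropriate isomorphism types of subtrees.

### 6.1. A thin tree

The next lemma is a variant of the thin-tree constructions in [CKM, HIK]. Fix a $\Sigma^1_1$-complete set $S$.

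**Lemma 9.** *There are a computable tree $T$, uniformly computable trees $R_n$, and sets $\Omega_k\subseteq\beta_k\cup\{\infty\}$ with $\beta_k<\kappa$, such that:*

1. *the root of $T$ has tree rank $\infty$, and the children of any level-$k$ node $t$ have exactly the tree ranks $\{\beta\in\Omega_{k+1}:\beta<\operatorname{rk}(t)\}$;*
2. *if $n\in S$, then $T\otimes R_n$ is bisimilar to $T$;*
3. *if $n\notin S$, then $0<\operatorname{rk}(R_n)<\kappa$.*

*Proof.* Take uniformly computable linear orders $(\omega,\prec_n)$ with greatest elements, such that $\prec_n$ is ill-founded iff $n\in S$. Fix $n$. Let $a[i]$ be the $\prec_n$-greatest number $b\le i$ with $b\prec_na$, if there is one.

Form a tree whose nodes have *values*. The root has the greatest element as its value. A node of value $a$ has a child of value $a[i]$ for each $i$ for which this is defined. These values are cofinal below $a$. So the tree rank of the node is the order type of the predecessors of $a$ if they are well ordered, and this ordinal is below $\kappa$. Otherwise the tree rank is $\infty$, and we call $a$ *bad*.

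We claim that the ordinal tree ranks on each level are bounded below $\kappa$. This is clear if $n\notin S$. If $n\in S$, we prove it by induction on the level, together with the assertion that some bad $c$ lies strictly below all bad values on that level. This holds at level $0$, since there is no least bad element. Given $c$ and a bad value $a$ on the level, we have $a[i]\succeq_nc$ for all $i\ge c$. For $i<c$, the value $a[i]$ lies in the finite set $\{0,\dots,c-1\}$. Thus bad nodes contribute only finitely many ordinal ranks to the next level, and only finitely many bad values below $c$. Both assertions follow for the next level.

Let $R_n$ be this tree with a stem prefixed, so that each of the levels $0,\dots,n+1$ has one node. Then property 3 holds. Let $N_k$ be the disjoint union of the $k$th levels of $R_0,\dots,R_k$, and put
$$\Omega_k=\{\operatorname{rk}(x):x\in N_k\}\cup\{\infty\}.$$
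The claim provides the bounds $\beta_k$.

The level-$k$ nodes of $T$ are the sequences $t=(s_0,\dots,s_k)$ of finite sets $s_j\subseteq N_j$ such that $s_0=\emptyset$ and, for $j<k$, each member of $s_j$ has a child in $s_{j+1}$. Let $\rho(t)=\min\{\operatorname{rk}(x):x\in s_k\}$.

Each child of $t$ has its $\rho$-value in $\Omega_{k+1}$ and below $\rho(t)$. Conversely, given such a $\beta$, choose for each member of $s_k$ a child of tree rank at least $\beta$. If $\beta\neq\infty$, add a member of $N_{k+1}$ of tree rank $\beta$. This gives a child of $t$ with $\rho$-value $\beta$.

In particular, the values at the children of $t$ include the tree ranks of all children of a member of $s_k$ of least rank, and include $\infty$ if $\rho(t)=\infty$. It follows by induction that $\rho=\operatorname{rk}$, proving property 1.

Let $n\in S$. Every tree rank on level $k$ of $R_n$ lies in $\Omega_k$: by definition if $k\ge n$, and because of the stem if $k<n$. Since tree ranks in a product are minima, $T\otimes R_n$ also has property 1. So "same level and same tree rank" is a bisimulation between it and $T$. ∎

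### 6.2. Complexity $\Pi_\kappa$

Let $Z_1=\widehat T$. In any tree, define the *kind* of a level-$k$ node to be its tree rank if that is below $\beta_k$, and $\infty$ otherwise. For each $k$, the kinds are definable by formulas whose ranks are bounded below $\kappa$.

Consider the sentence saying that the structure is an ordered tree with all labels $0$, that the root has kind $\infty$, and that the children of each level-$k$ node of kind $\rho$ form a shuffle of the kinds $\{\beta\in\Omega_{k+1}:\beta<\rho\}$. It is $\Pi_\kappa$ and true in $Z_1$. Any two countable models are isomorphic, level by level.

The set $S=\{n:\widehat{T\otimes R_n}\cong Z_1\}$ is not hyperarithmetic. So $Z_1$ has no computable infinitary Scott sentence. By (F2), its complexity is $\Pi_\kappa$.

### 6.3. Complexity $\Pi_{\kappa+1}$

By (F4), take a computable relational structure $A$ of complexity $\Pi_{\kappa+1}$. Let $\operatorname{Tr}(A)$ be its tree of tuples [FS], with $\bar a$ labelled by its atomic type in equality and the first $|\bar a|$ relation symbols. Put
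$$Z_2=\widehat{T\otimes\operatorname{Tr}(A)}.$$
Note that $\operatorname{rk}(t,\bar a)=\operatorname{rk}(t)$. For $t,t'$ of tree rank $\infty$ on the same level, and any structure $A'$ in the language of $A$,
$$(t,\bar a)\text{ and }(t',\bar a')\text{ are bisimilar}\iff(A,\bar a)\cong(A',\bar a').\tag{5}$$
From right to left, use that $t$ and $t'$ are bisimilar by Lemma 9(1). From left to right, the pairs of tuples arising in this way form a back-and-forth system, since a node of tree rank $\infty$ has a child of tree rank $\infty$ and bisimilarity preserves tree rank.

By (5), the continuous map $A'\mapsto\widehat{T\otimes\operatorname{Tr}(A')}$ reduces $\operatorname{Iso}(A)$ to $\operatorname{Iso}(Z_2)$. Hence $Z_2$ has no $\Sigma_{\kappa+1}$ Scott sentence.

Within each level $k$, every bisimilarity class of $T\otimes\operatorname{Tr}(A)$ is hyperarithmetic. For a node of ordinal tree rank, this follows by effective transfinite recursion on its subtree. For a node $(t,\bar a)$ of tree rank $\infty$, (5) shows that the class consists of the $(t',\bar a')$ with $\operatorname{rk}(t')\ge\beta_k$ and $\bar a'$ in the orbit of $\bar a$. That orbit is hyperarithmetic by (F3).

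By (S1), all orbits of $Z_2$ are hyperarithmetic. By (F3), its complexity is $\Pi_{\kappa+1}$.

### 6.4. Complexity $\Sigma_{\kappa+1}$

This construction combines the idea of Turetsky's hypercube, used in [AGHT], with the $\mathbb Z$-sums of [GHH].

Given ordered trees $X$ and $Y_n$ ($n\in\omega$), define ordered forests $W_n$ as follows. The forest $W_0$ is a single leaf $c$ with label $0$, and
$$W_{n+1}=\sum_{i\in\mathbb Z}(W_n+e_{n,i}).$$
Here $e_{n,i}$ is a node with label $n+1$ and exactly one child. The subtree at that child, which we say $e_{n,i}$ *carries*, is $X$ for even $i$ and $Y_n$ for odd $i$. Identify $W_n$ with its copy at $i=0$. Let $W$ be $\bigcup_nW_n$ with a root added. It is uniformly computable from $X$ and $(Y_n)$.

**Lemma 10.** *If $X$ and all $Y_n$ have $\Pi_\kappa$ Scott sentences, then $W$ has a $\Sigma_{\kappa+1}$ Scott sentence. If they have Scott sentences with ranks bounded below $\kappa$, then $W$ has one of rank below $\kappa$.*

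*Proof.* We describe $(W,c)$, referring only to children of the root. An *$n$-block* is a maximal convex set of such nodes with labels at most $n$. In $W$, the $n$-blocks are the copies of $W_n$. The following conditions on an ordered tree are arithmetic:

- the root and its child $c$ have label $0$, and each $0$-block is a single leaf;
- each $(n+1)$-block has the form $\sum_{i\in\mathbb Z}(K_i+e_i)$, where $K_i$ is an $n$-block and $e_i$ has label $n+1$ and exactly one child;
- any two children of the root lie in a common block.

For each $n$ with $Y_n\cong X$, add that every node of label $n+1$ carries $X$.

For each other $n$, choose a conjunct $\theta_n$ of the Scott sentence of $Y_n$ that has rank below $\kappa$ and fails in $X$. Add the following about the nodes of label $n+1$:

- along each $(n+1)$-block, the trees they carry alternately satisfy and fail $\theta_n$;
- the carried trees satisfying $\theta_n$ are copies of $Y_n$, and the others are copies of $X$;
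- the tree carried by the first such node to the right of $c$ fails $\theta_n$.

Universal quantifiers, and implications with hypotheses of rank below $\kappa$, distribute over conjunctions. So the whole description is $\Pi_\kappa$. Under the second hypothesis it has rank below $\kappa$.

In any countable model, induction on $n$ shows that every $n$-block, with its subtrees, is isomorphic to $W_n$. The condition at $c$ ensures that an isomorphism from $W_n$ to the $n$-block of $c$ extends to one from $W_{n+1}$ to the $(n+1)$-block of $c$. The union of these maps is an isomorphism. Quantifying $c$ existentially gives the required Scott sentence. ∎

Let $Z_3$ be $W$ for $X=\widehat T$ and $Y_n=\widehat{T\otimes R_n}$. By Lemma 9, §6.2 and (S2), these trees all have $\Pi_\kappa$ Scott sentences. So $Z_3$ has a $\Sigma_{\kappa+1}$ Scott sentence.

Let $c_n$ be the copy of $c$ in the summand $i=1$ of $W_{n+1}$. The first sibling of label $n+1$ to the right of $c$ carries $X$, while the first to the right of $c_n$ carries $Y_n$. So if $c_n$ is in the orbit of $c$, then $Y_n\cong X$. Conversely, if $Y_n\cong X$, the shift by one is an automorphism of the convex block $W_{n+1}$. Extended by the identity, it sends $c$ to $c_n$.

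Thus $c_n$ is in the orbit of $c$ iff $n\in S$, and this orbit is not hyperarithmetic. By (F3), $Z_3$ has no $\Pi_{\kappa+1}$ Scott sentence. Its complexity is $\Sigma_{\kappa+1}$.

### 6.5. Complexity $d\text{-}\Sigma_{\kappa+1}$

Let $Z_4$ consist of a root with two subtrees, $Z_2$ on the left and $Z_3$ on the right. Conjoining their relativized Scott sentences gives a $d\text{-}\Sigma_{\kappa+1}$ Scott sentence. Both $\operatorname{Iso}(Z_2)$ and $\operatorname{Iso}(Z_3)$ reduce continuously to $\operatorname{Iso}(Z_4)$, by holding the other subtree fixed. So $Z_4$ has neither a $\Sigma_{\kappa+1}$ nor a $\Pi_{\kappa+1}$ Scott sentence.

## 7. Proof of Theorem A

For $m\in\omega$ and $1\le i\le4$, define $Z_i^m$ by replacing $T$ with $T\otimes R_m$ throughout the definition of $Z_i$. These ordered trees are infinite and uniformly computable.

If $m\in S$, then $Z_i^m\cong Z_i$ by Lemma 9(2) and (S1). If $m\notin S$, every tree $P$ for which $\widehat P$ is used in $Z_i^m$ has tree rank at most $\operatorname{rk}(R_m)<\kappa$. By (S2) and Lemma 10, $Z_i^m$ then has a Scott sentence of rank below $\kappa$. So it has computable Scott rank, and it is not isomorphic to $Z_i$.

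Every $\Sigma^1_1$ set is many-one reducible to $S$. Hence each $Z_i$ is strongly computably approximable by ordered trees of computable Scott rank.

A tight embedding is computable and preserves both isomorphism and nonisomorphism. By Lemma 1 and (F2), it also preserves each complexity in (1), and it takes computable structures of computable rank to structures of computable rank.

Lemma 8 therefore turns $Z_1,\dots,Z_4$ into the required linear orders for the first four complexities. The Harrison order supplies the fifth, by (F4); prefixing $\omega$ makes all its approximating orders infinite. Lemma 8 transfers these five examples to graphs and then to fields. Lemmas 2 and 4 transfer the graphs to torsion-free abelian groups, and Lemma 7 transfers them to Boolean algebras. ∎
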